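\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\enc}{\mathscr E}\newcommand{\dec}{\mathscr D}
\newcommand{\R}{\mathbb R}\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathcal M}\newcommand{\T}{\mathsf T}
\newcommand{\bs}{\boldsymbol s}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}

\title{The $n+d$ Threshold:\\ Sharp and Stable Rigidity of Continuous Encoders for Over-the-Air Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $K$ transmitters that use continuous encoders on an additive channel with $n$ real dimensions to compute a function of $d$ additive statistics. For $n=d=2$ and $K\ge4$, Razavikia showed that exact computation of a separable, differentiable function forces the encoders to be affine in the statistics. We establish rigidity for all $n$ and $d$ whenever $K\ge n+d$, with no differentiability or separability. The function need only be continuous and nowhere constant along a fixed direction. The threshold is optimal for every $n$ and $d$; in particular, the open case of three transmitters has a negative answer. For large networks with common preprocessing, we give a necessary and sufficient condition that covers every continuous function of the statistics. We also remove the requirement of exact computation. When $n=d$ and $K\ge2d$, encoders with uniform error $\eps$ are nearly affine, within $O(\eps)$ if the function is continuously differentiable. Consequently, affine encoders attain the high-SNR minimax constant among all continuous peak-limited encoders, including inexact ones tuned to the noise level.
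\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{multiple-access} channel adds the signals sent into it, and over-the-air computation uses this addition to evaluate a function of distributed data~\cite{nazer,goldenbaum}. If transmitter $k$ holds $s_k$ and sends $\enc_k(s_k)\in\R^n$, the channel output is
\[
y=\sum\nolimits_{k=1}^K\enc_k(s_k)+z,
\]
with noise $z$. Many targets, such as variance and higher central moments, depend on the data through $d$ averages. One can always compute them by sending the $d$ summands. Since the receiver wants only one number, it is natural to ask whether another continuous scheme can do the job, perhaps with fewer dimensions or less sensitivity to noise.

Razavikia~\cite[Theorem~1]{raz} recently gave a negative answer for two averages and one complex channel use. That theorem concerns targets $\psi_1(m_1)+\psi_2(m_2)$ with continuously differentiable preprocessing and postprocessing. It states that, for $K\ge4$ and under nondegeneracy conditions, every exact continuous scheme is an affine image of the obvious one. The same paper asks what happens for $K=3$, for more statistics over more channel uses, and for piecewise-continuous encoders.

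In this paper, we address all three questions. We determine the number of transmitters at which rigidity sets in, and we show that rigidity survives approximate computation.

\subsection{Contributions}
\begin{itemize}
\item \textbf{Sharp encoder characterization:} For $K\ge n+d$, exact computation forces $n\ge d$, and one linear map recovers the local statistics from the transmitted symbols, up to offsets, at all but $n-d$ nodes (Theorem~\ref{thm:rigid}). For $n=d$, this describes all exact encoders. The statement fails for every $K<n+d$, even for shared analytic encoders (Theorem~\ref{thm:sharp}). Corollary~\ref{cor:piece} treats piecewise-continuous encoders, and Theorem~\ref{thm:large} treats arbitrary continuous postprocessing in large networks.

\item \textbf{Stability:} At the same threshold, a small computation error forces nearly affine encoders (Theorem~\ref{thm:stable}). The bound is uniform over all continuous encoders, however large or oscillatory, and over all decoders.

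\item \textbf{Gaussian estimation limits:} The minimax constant obtained in~\cite[Theorem~4]{raz} for affine encoders is the minimax constant over all continuous peak-limited encoders (Theorem~\ref{thm:gauss}).
\end{itemize}

\subsection{Related Work}
The closest result is~\cite[Theorem~1]{raz}, which Theorem~\ref{thm:rigid} contains. Its proof builds local coordinates from the derivatives of the preprocessing functions. Charalambides~\cite[Theorem~1.6]{char} proved that measurable solutions of $\sum_{k=0}^nf_k(x_k)=F(\sum_kx_k)$ are affine when the $x_k$ range over a smooth, nowhere flat curve in $\R^n$. This corresponds to $d=1$ with a smooth shared encoder. Related equations arise in the theory of sufficient statistics~\cite{bnp}. Buck~\cite{buck} showed that continuous functions of one sum are nowhere dense, and Wagstaff \emph{et al.}~\cite{wagstaff} bounded the dimension needed to represent all symmetric functions. Those results concern which functions can be computed, whereas we describe the encoders that compute a given one.

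Our starting point is a theorem of Banakh, Jab\l o\'nska, and Jab\l o\'nski~\cite[Theorem~4]{bjj}: a sum of $q$ continua in $\R^q$ with linearly independent chords has an interior point. We apply it to the curves traced jointly by the statistics and the encoders, selecting chords by Rado's theorem~\cite{rado,perfect}. For stability, we balance the scales of these curves by a fixed-point argument. The resulting trace condition resembles the doubly stochastic normalization of Gurvits and Samorodnitsky~\cite{gs}. Our counterexample is a Vandermonde identity of the kind used to show that Kruskal-type uniqueness conditions for tensors are sharp~\cite{derksen,lovitz}.

\subsection{Paper Organization}
Section~\ref{sec:model} sets up the problem. Section~\ref{sec:design} states the exact and approximate characterizations, Section~\ref{sec:gauss} applies them to Gaussian noise, and Section~\ref{sec:end} concludes. The appendices contain the proofs.

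\subsection{Notation}
We write $\I=[-1,1]$ and $[K]=\{1,\dots,K\}$. The Euclidean norm is $|\cdot|$, and $B_\rho$ is the closed ball of radius $\rho$ about the origin. A \emph{path} is a continuous map $c$ on a compact interval, and its \emph{chords} are the vectors $c(t)-c(t')$. Sums of sets are Minkowski sums.

\section{System Model}\label{sec:model}
Fix integers $n,d\ge1$. Node $k\in[K]$ has an input $s_k\in\I$ and an encoder $\enc_k:\I\to\R^n$, which is continuous unless stated otherwise. The noiseless aggregate is $r(\bs)=\sum_k\enc_k(s_k)$. One complex channel use corresponds to $n=2$.

\subsection{Desired Functions}
Given continuous preprocessing maps $\phi_k:\I\to\R^d$, the target is
\[
f(\bs)=\Psi(m(\bs)),\qquad m(\bs)=\frac1K\sum_{k=1}^K\phi_k(s_k),
\]
where $\Psi$ is a continuous real function on the moment set $\M=m(\I^K)$. We call $\Psi$ \emph{cylindrical} on an open subset $O$ of $\R^d$ contained in its domain if there is $h\ne0$ such that $\Psi$ is constant on every segment in $O$ parallel to $h$. We use two assumptions.
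\begin{itemize}
\item[(A1)] No set $\phi_k(\I)$ lies in an affine hyperplane.
\item[(A2)] $\Psi$ is not cylindrical on any nonempty open set $O\subset\M$.
\end{itemize}
Assumption (A1) is the linear independence condition of~\cite{raz}. If $\Psi$ is analytic on a connected neighborhood of $\M$ and $\M$ has interior, (A2) says that its $d$ partial derivatives are linearly independent functions.

\begin{remark}\label{rem:source}
In~\cite[Theorem~1]{raz}, $\Psi=\psi_1(m_1)+\psi_2(m_2)$, where each $\psi_j$ is nonconstant and is either affine or affine on no interval, and at most one is affine. These conditions imply (A2), even without differentiability. Indeed, invariance along a coordinate axis makes some $\psi_j$ constant on an interval. Invariance along $h$ with $h_1h_2\ne0$ gives
$\psi_1(x+th_1)-\psi_1(x)=\psi_2(y)-\psi_2(y+th_2)$ locally. Both sides then depend only on $t$, so Cauchy's equation makes both functions affine on an interval.
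\end{remark}

\subsection{Identifiability and Accuracy}
The encoders have \emph{accuracy} $\eps\ge0$ if some map $\dec:\R^n\to\R$ satisfies
\[
|\dec(r(\bs))-f(\bs)|\le\eps\qquad\text{for all }\bs\in\I^K.
\]
No regularity is required of $\dec$. Encoders of accuracy zero are called \emph{exact}; this is identifiability in the sense of~\cite{raz}. No power constraint is needed until Section~\ref{sec:gauss}.

\section{Encoder Design}\label{sec:design}
\subsection{Encoder Characterization}

\begin{theorem}\label{thm:rigid}
Assume (A1), (A2), and $K\ge n+d$. If continuous encoders are exact, then $n\ge d$, and there are $A\in\R^{d\times n}$ and $b_k\in\R^d$ such that
\begin{equation}\label{eq:recover}
\phi_k(s)=A\enc_k(s)+b_k\qquad(s\in\I)
\end{equation}
for all but at most $n-d$ nodes $k$. In particular, for $n=d$ and $K\ge2d$, continuous encoders are exact if and only if
\begin{equation}\label{eq:affine}
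\enc_k(s)=c_k+U\phi_k(s),\qquad k\in[K],
\end{equation}
for an invertible matrix $U$ and vectors $c_k\in\R^d$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:rigid}.
\end{proof}

By Remark~\ref{rem:source}, the case $n=d=2$ gives~\cite[Theorem~1]{raz} with all differentiability assumptions removed. Since $\phi_k$ need only be continuous, the theorem also holds for vector inputs in a cube: compose $\phi_k$ and $\enc_k$ with a space-filling curve. The same applies to Theorems~\ref{thm:large} and~\ref{thm:stable}.

\begin{corollary}\label{cor:piece}
Let $n=d$ and $K\ge2d$. Assume (A2), and suppose that no $\phi_k$ maps a nondegenerate interval into an affine hyperplane. If exact encoders are piecewise continuous, then there is one invertible $U$ such that $\enc_k-U\phi_k$ is constant on every interval where $\enc_k$ is continuous.
\end{corollary}
\begin{proof}
Restrict each node to a nondegenerate closed interval of continuity and apply Theorem~\ref{thm:rigid}. Any single node determines the resulting $U$. Changing the intervals one node at a time therefore leaves $U$ unchanged.
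\end{proof}

The offsets can jump. For example, adding a sufficiently large step function to one encoder in \eqref{eq:affine} preserves exactness.

\subsection{Optimality of the Threshold}

\begin{theorem}\label{thm:sharp}
Let $1\le K<n+d$. There are a common analytic preprocessing map $\phi$, a function $\Psi(m)=\sum_{j=1}^dw_je^{Km_j}$ with all $w_j\neq 0$, and a shared analytic encoder $\enc:\I\to\R^n$ with the following properties: (A1) and (A2) hold, the encoder is exact, and \eqref{eq:recover} fails at every node for all $A$ and $b_k$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

For $n=d=2$ and $K=3$, this example meets every other hypothesis of~\cite[Theorem~1]{raz}, so that theorem does not extend to three transmitters. If the encoders may differ across nodes, variance itself is a counterexample. With $\zeta=e^{2\pi i/3}$,
\[
\frac13\sum_{k=1}^3s_k^2-\Big(\frac13\sum_{k=1}^3s_k\Big)^2=\frac29\,|s_1+\zeta s_2+\zeta^2s_3|^2 .
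\]

\begin{remark}
The number $n-d$ of exceptional nodes is also optimal. Give each of $n-d$ nodes a private coordinate, on which it sends any continuous injective function of its input, and let the other nodes send $\phi_k$ on the remaining $d$ coordinates. Nor can (A2) be weakened as a condition on $\Psi$ alone. If $\Psi$ is cylindrical along $h$ on a ball and the $\phi_k$ take values in that ball, then their projections along $h$ are exact encoders violating \eqref{eq:recover}.
\end{remark}

\subsection{Arbitrary Continuous Postprocessing}
Assumption (A2) excludes piecewise-linear functions and the partly affine functions discussed in~\cite[Remark~2]{raz}. For fixed preprocessing and large $K$, only a global invariance obstructs rigidity.

\begin{theorem}\label{thm:large}
Let all nodes use one map $\phi$ satisfying (A1), and let $\Psi$ be continuous on $\mathcal C=\conv\phi(\I)$. If $\Psi$ is not cylindrical on $\intr\mathcal C$, there is $K_0=K_0(\phi,\Psi)$ such that the conclusions of Theorem~\ref{thm:rigid} hold for all $n$ and all $K\ge K_0n$. Otherwise, $\Psi$ is a continuous function of $d-1$ linear combinations of the moments, and those conclusions fail for every $K$ and every $n\ge d$.
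\end{theorem}
\begin{proof}
See Appendix~\ref{app:large}.
\end{proof}

In the second case, we can discard a moment and apply the theorem again. This determines, for every nonconstant continuous $\Psi$ and all large $K$, the least possible channel dimension and all exact encoders of that dimension.

\subsection{Approximate Computation}
Continuous encoders do not form a compact family. An inexact scheme might oscillate rapidly, imitate a quantizer, or assign very different amplitudes to different nodes. The next theorem allows for all of these.

\begin{theorem}\label{thm:stable}
Assume (A1), (A2), and $K\ge n+d$. There is a function $\omega$, independent of the encoders, with $\omega(\eps)\to0$ as $\eps\downarrow0$ and the following property. For any continuous encoders of accuracy $\eps>0$, there are $A\in\R^{d\times n}$ and $b_k\in\R^d$ such that
\begin{equation}\label{eq:stable}
\sup_{s\in\I}|\phi_k(s)-A\enc_k(s)-b_k|\le\omega(\eps)
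\end{equation}
for at least $K-n$ nodes. If $n=d$, then \eqref{eq:stable} holds for all nodes, and $A$ is invertible for small $\eps$. If $\Psi\in C^1(\intr\M)$, one can take $\omega(\eps)=C\eps$ with a constant $C$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:stable}.
\end{proof}

When the preprocessing and the encoder are shared, \eqref{eq:stable} holds at all nodes for every $n$. When $n<d$, it contradicts (A1) for small $\eps$, so the achievable error has a positive floor. The linear rate is best possible. For Lipschitz $\Psi$, add $\eps g_k$ to one coordinate of $\enc_k=\phi_k$, where $g_k$ is a fixed continuous function that is not affine in $\phi_k$. The accuracy is $O(\eps)$, while the left side of \eqref{eq:stable} is at least a constant times $\eps$.

\section{Gaussian Estimation Limits}\label{sec:gauss}
Let $n=d$ and $z\sim\mathcal N(0,\frac{\sigma^2}2I_d)$. Let $\mathcal E_P$ be the class of all continuous encoder collections with $|\enc_k|^2\le P$, and define
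\[
R^\star(\sigma)=\inf_{\enc\in\mathcal E_P}\ \inf_{\dec}\ \sup_{\bs\in\I^K}\mathbb E\,|\dec(r(\bs)+z)-f(\bs)|^2,
\]
where $\dec$ is Borel measurable. Let $\mathcal U_P$ be the set of invertible $U$ for which \eqref{eq:affine} lies in $\mathcal E_P$ for some offsets, and put
\[
\mathcal J(U)=\frac1{2K^2}\max_{x\in\M}\nabla\Psi(x)^\T(U^\T U)^{-1}\nabla\Psi(x).
\]

\begin{theorem}\label{thm:gauss}
Assume (A1), (A2), and $K\ge2d$. Suppose also that each $\phi_k$ is $C^1$ on $(-1,1)$, that $\Psi$ extends to a $C^1$ function on $\R^d$, and that $\M=\overline{\intr\M}$. Then
\[
\lim_{\sigma\downarrow0}\frac{R^\star(\sigma)}{\sigma^2}=\min_{U\in\mathcal U_P}\mathcal J(U).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

In~\cite[Theorem~4]{raz}, the infimum runs only over encoders of the form \eqref{eq:affine}. Theorem~\ref{thm:gauss} shows that giving up exactness gains nothing to first order. For variance over one complex channel use with $K\ge4$, the affine optimum in~\cite[Lemma~1 and Proposition~4]{raz} now yields
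$R^\star(\sigma)\sim(9+6\sqrt3)\,\sigma^2/(8K^2P)$.

\section{Conclusions}\label{sec:end}
Continuous encoders for $d$ statistics over $n$ channel dimensions are rigid once there are $n+d$ transmitters, and in general no sooner. When $n=d$, the affine encoders are the only exact ones, every accurate encoder is close to one after a linear change of channel coordinates, and they are asymptotically minimax.

Two questions are not settled here. For $n>d$ and encoders that differ across nodes, Theorem~\ref{thm:stable} allows $n$ exceptional nodes, and we do not know whether $n-d$ always suffices. It would also be interesting to classify the functions that are not rigid at $K=n+d-1$.

\appendices
\section{Encoding Proofs}
\subsection{Sums of Paths}
Let $(C_k)$ be a finite family of sets of vectors, and let $V_S$ be the span of $\bigcup_{k\in S}C_k$. The \emph{rank} $\rk(S)$ is the largest number of linearly independent vectors that can be chosen from distinct sets $C_k$ with $k\in S$. Rado's theorem, in deficiency form~\cite{rado,perfect}, states that
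\begin{equation}\label{eq:rado}
\rk(S)=\min_{S'\subset S}\big(\dim V_{S'}+|S\setminus S'|\big).
\end{equation}
For a family of paths, we take $C_k$ to be the set of chords of the $k$th path. We write $\Sigma_S$ for the sum of the images of the paths in $S$, with $\Sigma_\varnothing=\{0\}$.

The next lemma is essentially~\cite[Theorem~4]{bjj} and its proof. We include the short argument for paths.

\begin{lemma}\label{lem:cover}
Let $c_1,\dots,c_q:[0,1]\to\R^q$ be paths starting at $0$ whose endpoints $v_k$ form a basis, and let $\Lambda=\sum_k\mathbb Zv_k$. Then $\Sigma_{[q]}+\Lambda=\R^q$, and $\Sigma_{[q]}$ has an interior point. If the paths lie in $B_R$ and $|\det(v_1,\dots,v_q)|\ge c>0$, then the number of lattice translates of $\Sigma_{[q]}$ needed to cover $B_R$ is bounded in terms of $q,R,c$.
\end{lemma}
\begin{proof}
Extend $c_k$ to $\R$ by $c_k(t+1)=c_k(t)+v_k$. In the basis $(v_k)$, the map $t\mapsto\sum_kc_k(t_k)$ equals $t+p(t)$ with $p$ bounded and continuous. For any $y$, Brouwer's theorem gives a fixed point of $t\mapsto y-p(t)$, so this map is onto. Baire's theorem gives an interior point. Only translates by $\lambda\in\Lambda$ with $|\lambda|\le(q+1)R$ meet $B_R$, and Cramer's rule bounds their integer coordinates.
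\end{proof}

In particular, if $\rk(S)=\dim V_S$, then $\Sigma_S$ contains a nonempty open subset of a translate of $V_S$. To see this, apply the lemma to subpaths realizing a basis of chords and keep the other paths at fixed points.

\begin{lemma}\label{lem:period}
Let $O\subset\M$ be open, and let $h_j\to0$ be nonzero vectors such that $x+h_j\in\M$ and $\Psi(x+h_j)=\Psi(x)$ for all $x\in O$. Then $\Psi$ is cylindrical on $O$.
\end{lemma}
\begin{proof}
Pass to a subsequence with $h_j/|h_j|\to h$. Suppose that the segment $[x,x+th]$, $t>0$, lies in $O$. For large $j$, so do the points $x+lh_j$ with $0\le l\le\lfloor t/|h_j|\rfloor$, and $\Psi$ takes the same value at all of them. The last point tends to $x+th$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $(c_k)$ be a finite family of paths in $X$, and let $\pi:X\to X'$ be a linear map of finite-dimensional spaces. Suppose that $\pi$ is finite-to-one on $\Sigma_S$ whenever $|S|\le\dim X'+1$. Then $(c_k)$ and $(\pi c_k)$ have the same rank.
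\end{lemma}
\begin{proof}
Otherwise, some index set $T$ has rank $|T|$ before projection and smaller rank afterwards. By \eqref{eq:rado}, there is $S\subset T$ with $\dim\pi V_S<|S|$. Take $S$ minimal, so that $\dim\pi V_S=|S|-1$. Since $\dim V_S\ge|S|$, there is a linear functional $\ell$ that is nonzero on $V_S\cap\ker\pi$. Then $(\ell,\pi)V_S=\R\times\pi V_S$ has dimension $|S|$. By minimality and \eqref{eq:rado}, the paths $(\ell,\pi)c_k$, $k\in S$, have rank $|S|$. Their sum therefore has interior in a translate of $\R\times\pi V_S$. Hence $\pi$ has an infinite fiber on $\Sigma_S$, although $|S|\le\dim X'+1$.
\end{proof}

From now on, we use the paths
\[
\gamma_k=K^{-1}(\phi_k,\enc_k):\I\to\R^d\times\R^n .
\]
Put $\Sigma=\Sigma_{[K]}=\{(m(\bs),r(\bs)/K):\bs\in\I^K\}$ and $Z=\R^d\times\{0\}$, and let $\pi$ be the projection onto $\R^n$. Accuracy $\eps$ implies
\begin{equation}\label{eq:collision}
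(x,w),(x',w)\in\Sigma\quad\Longrightarrow\quad|\Psi(x)-\Psi(x')|\le2\eps .
\end{equation}
By (A1), $V_S$ projects onto $\R^d$ whenever $S\ne\varnothing$. If $V_S\cap Z=\{0\}$, then $V_S\subset\{(Aw,w):w\in\R^n\}$ for some matrix $A$, and \eqref{eq:recover} holds for all $k\in S$.

\subsection{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}
\emph{Step 1: Some nodes fill an open piece of their own span.}
Since $\dim V_{[K]}\le n+d\le K$, the function $S\mapsto\dim V_S-|S|$ has a nonempty minimizer $S$. By \eqref{eq:rado}, $\rk(S)=\dim V_S$. Thus $\Sigma_S\supset x_0+O$ for some $x_0$ and some open ball $O$ of $V_S$ centered at $0$. Put $J=[K]\setminus S$.

\emph{Step 2: Small changes of the moments cannot be hidden.}
Suppose that $y_j\to y$ in $\Sigma_J$, that $h_j\to0$ in $\R^d$, and that
\[
u_j:=y+(h_j,0)-y_j\in V_S .
\]
We claim that $h_j=0$ for all large $j$. Since $u_j\to0$, for large $j$ and all $u\in O/2$ the set $\Sigma$ contains both $x_0+u+y$ and
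\[
(x_0+u+u_j)+y_j=x_0+u+y+(h_j,0).
\]
As $u$ varies, the moment part $x$ of $x_0+u+y$ fills an open subset of $\R^d$. On this set, \eqref{eq:collision} gives $\Psi(x+h_j)=\Psi(x)$. The claim follows from Lemma~\ref{lem:period} and (A2).

If $(h,0)\in V_S$, the choice $y_j=y$ and $h_j=h/j$ shows that $h=0$. Hence $V_S\cap Z=\{0\}$. Therefore \eqref{eq:recover} holds on $S$, and $d\le\dim V_S\le n$.

\emph{Step 3: At most $n-d$ nodes remain.}
Consider the paths $\gamma_k$, $k\in J$, modulo $V_S$, and the quotient map
\[
\bar\pi:\R^{d+n}/V_S\to\R^{d+n}/(V_S\oplus Z).
\]
Suppose that $\bar\pi$ has an infinite fiber on the sum of these paths. Then there are $y_j\in\Sigma_J$ that are distinct modulo $V_S$ and congruent modulo $V_S\oplus Z$. By compactness, we may assume $y_j\to y\in\Sigma_J$. The $Z$-components $(h_j,0)$ of $y_j-y\in V_S\oplus Z$ are distinct and tend to zero, contrary to Step~2.

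By Lemma~\ref{lem:fiber}, the quotient paths have rank at most $n-\dim V_S$. On the other hand, the choice of $S$ gives $\dim V_{S\cup J'}-\dim V_S\ge|J'|$ for all $J'\subset J$, so their rank is $|J|$ by \eqref{eq:rado}. Thus $|J|\le n-\dim V_S\le n-d$.

If $n=d$, then $J$ is empty and (A1) makes $A$ invertible, which gives \eqref{eq:affine}. Conversely, under \eqref{eq:affine} the aggregate determines $m$ and hence $f$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
Choose distinct $x_1,\dots,x_{n+d}>1$, put $w_i=\prod_{l\ne i}(x_i-x_l)^{-1}$, and define
\[
\phi(s)=\big(\log(x_j-s)\big)_{j=1}^d,\qquad \enc(s)=\big(\log(x_{d+i}-s)\big)_{i=1}^n .
\]
The polynomial $p(x)=\prod_k(x-s_k)$ is monic of degree $K\le n+d-1$. By Lagrange interpolation, $\sum_iw_ip(x_i)$ is its coefficient of $x^{n+d-1}$. This coefficient $\kappa\in\{0,1\}$ does not depend on $\bs$. Since $p(x_j)=e^{Km_j}$ for $j\le d$ and $p(x_{d+i})=e^{r_i}$,
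\[
f(\bs)=\sum_{j=1}^dw_je^{Km_j(\bs)}=\kappa-\sum_{i=1}^nw_{d+i}e^{r_i(\bs)} .
\]
The encoder is therefore exact. The functions $1$ and $\log(x_i-s)$, $i\le n+d$, are linearly independent, because the derivatives of the logarithms have distinct poles. This proves (A1) and rules out \eqref{eq:recover}. Finally, $\sum_jh_jw_je^{Km_j}$ vanishes on an open set only if $h=0$, which gives (A2). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:large}}\label{app:large}
Suppose first that $\Psi$ is cylindrical on $\intr\mathcal C$ along $h$. By convexity and continuity, it is constant on every segment of $\mathcal C$ parallel to $h$. It thus factors continuously through the projection along $h$. The projection of $\phi$, padded with zeros, is an exact encoder that violates \eqref{eq:recover}. Now suppose that $\Psi$ is not cylindrical on $\intr\mathcal C$.

\emph{Step 1: A smaller open set suffices.}
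Exhaust $\intr\mathcal C$ by increasing open sets whose closures lie in $\intr\mathcal C$. The unit directions along which $\Psi$ is cylindrical on these sets form decreasing compact sets with empty intersection. Hence $\Psi$ is not cylindrical on one of the open sets, say $O$.

\emph{Step 2: Long averages fill every compact set $O'\subset\intr\mathcal C$.}
By Lemma~\ref{lem:cover}, the $d$-fold sum of $\phi(\I)$ contains a ball $u+B_\beta$. Fix $l$ with $l\beta\ge d\diam\mathcal C$. Carath\'eodory's theorem and rounding of the weights show that each point of $q\mathcal C$ is within $d\diam\mathcal C$ of a sum of $q$ values of $\phi$. For large $K'$, every $x\in O'$ satisfies $K'x-lu\in(K'-ld)\mathcal C$. So $K'x$ is a sum of $K'-ld$ values of $\phi$ and a point of $lu+B_{l\beta}$. The latter is a sum of $ld$ further values.

\emph{Step 3: Small groups of nodes have finite fibers.}
Let $K\ge K_0n$, and fix the inputs of a set $S$ of at most $n+1$ nodes. To produce a given moment vector $x\in O$, the other nodes must have a prescribed average, which lies within $2\diam\mathcal C/(K_0-2)$ of $x$. By Step~2, they can achieve it if $K_0$ is large enough in terms of $\phi$ and $O$.

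If $\pi$ had an infinite fiber on $\Sigma_S$, that fiber would contain points $(a_j,w)\to(a,w)$ with $a_j\ne a$. Completing $(a,w)$ to any $x\in O$ and using \eqref{eq:collision} gives $\Psi(x+a_j-a)=\Psi(x)$. This contradicts Lemma~\ref{lem:period} and the choice of $O$.

\emph{Step 4: Comparison of ranks.}
By Lemma~\ref{lem:fiber}, $(\gamma_k)$ and $(\pi\gamma_k)$ have the same rank $q\le n<K$. By \eqref{eq:rado}, some nonempty $S$ satisfies
\[
\dim V_S+K-|S|=q\le\dim\pi V_S+K-|S| .
\]
Thus $V_S\cap Z=\{0\}$ and $K-|S|\le n-\dim V_S\le n-d$, as required. \hfill$\square$

\section{Proof of Theorem~\ref{thm:stable}}\label{app:stable}
We first show that boundedly many translates of $\Sigma$ cannot cover a set that is thick in the direction of $Z$. We then construct an ellipsoid that is covered in this way and contains the short chords of most nodes.

\subsection{Hidden Displacements}
\begin{lemma}\label{lem:hidden}
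Assume (A2), and fix $\rho>0$ and an integer $L$. There is a function $\omega_{\rho,L}$, tending to zero at $0$, with the following property. Let the encoders have accuracy $\eps>0$. Let $\Gamma\subset\R^{d+n}$ be a set whose projection to $\R^d$ contains a ball of radius $\rho$, and let $H\subset\R^d$ be compact and connected. If $L$ translates of $\Sigma+(B_\eps\times\{0\})$ cover $\Gamma+(H\times\{0\})$, then $\diam H\le\omega_{\rho,L}(\eps)$. If $\Psi\in C^1(\intr\M)$, then $\omega_{\rho,L}(\eps)=O(\eps)$.
\end{lemma}
\begin{proof}
Define $\omega_{\rho,L}(\eps)$ as the supremum of $\diam H$ over all such configurations. By connectedness, it is at most $L(\diam\M+2\eps)$.

Translate so that $0\in H$ and the ball is $B_\rho$. Keep one point of $\Gamma$ above each $p\in B_\rho$, and assume without loss that each translate meets the set being covered. Let $-a_i$ be the moment part of the $i$th translation vector. These vectors are uniformly bounded for $\eps\le1$. For fixed $p$, the channel coordinate is fixed. By \eqref{eq:collision}, $H$ is then a union of compact sets $H_1(p),\dots,H_L(p)$ with the property
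\begin{itemize}
\item[(P)] $p+a_i+H_i(p)$ lies within distance $\eps$ of a subset of $\M$ on which $\Psi$ varies by at most $2\eps$.
\end{itemize}

\emph{Step 1: The continuous case.}
Suppose that there are configurations with $\eps\to0$ and $\diam H$ bounded away from zero. Along a subsequence, the $a_i$ converge, and the sets $H$ converge in the Hausdorff metric. We keep the same names for the limits. Then $H$ is compact, connected, and not a point. For each $p$, take a further subsequence along which each $H_i(p)$ converges or is empty. This shows that (P) holds in the limit with $\eps=0$.

Let $(O_l)$ be a countable base of nonempty relatively open subsets of $H$. By Baire's theorem in $H$, the closed sets
\[
\{p\in B_\rho:\ p+a_i+O_l\subset\M\text{ and }\Psi\text{ is constant on it}\}
\]
cover $B_\rho$. By Baire's theorem again, one of them contains an open ball $O$. Since $H$ has no isolated points, the corresponding $O_l$ contains points $h_\nu\to h_0\in O_l$ with $h_\nu\ne h_0$. Then $\Psi(x+h_\nu-h_0)=\Psi(x)$ on $O+a_i+h_0$. This contradicts Lemma~\ref{lem:period} and (A2).

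\emph{Step 2: The differentiable case.}
Suppose that there are configurations with $\eps\to0$ and $\delta/\eps\to\infty$, where $\delta=\diam H$. Step~1 gives $\delta\to0$. By connectedness, $H$ contains $L+1$ points at mutual distance at least $\delta/L$. Pass to a subsequence along which the $a_i$ and the unit directions between these points converge.

Fix $p\in B_\rho$. For infinitely many configurations, the same pair of points lies in $H_i(p)$ with the same $i$. Let $e$ be the limiting direction of this pair. Property (P) gives $x,x'\in\M$ tending to $p+a_i$, with
\[
\frac{x-x'}{|x-x'|}\to e,\qquad\frac{|\Psi(x)-\Psi(x')|}{|x-x'|}\le\frac{2\eps}{\delta/L-2\eps}\to0 .
\]
So $p+a_i$ lies in $\partial\M$ or in $\{x\in\intr\M:e^\T\nabla\Psi(x)=0\}$. The first set is nowhere dense because $\M$ is closed, and the second by (A2). Thus finitely many nowhere dense sets cover $B_\rho$, which is impossible.
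\end{proof}

\subsection{Balancing the Nodes}
\begin{lemma}\label{lem:balance}
Assume (A1) and $K\ge n+d$. There are $\rho,\tau_0>0$ and an integer $L$, depending only on $K$ and the $\phi_k$, with the following property. For any continuous encoders, there is a centered, possibly degenerate, ellipsoid $Q\subset\R^{d+n}$ such that
\begin{itemize}
\item[(a)] the projection of $Q$ to $\R^d$ contains $B_\rho$;
\item[(b)] for at least $K-n$ nodes, $\gamma_k(t)-\gamma_k(t')\in Q$ whenever $|t-t'|\le\tau_0$;
\item[(c)] $L$ translates of $\Sigma$ cover $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $N=n+d$. For $\tau\in[0,2]$ and $y\in\R^N$, define
\[
C_k(\tau)=\{\gamma_k(t)-\gamma_k(t'):|t-t'|\le\tau\},\qquad\theta_k(\tau,y)=\max_{x\in C_k(\tau)}y^\T x .
\]
The function $\theta_k$ is continuous, and for $y\in Z$ it does not depend on the encoders. By (A1) and uniform continuity of the $\phi_k$, we can fix $\rho>0$ and $\tau_0\in(0,2)$ such that
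\begin{equation}\label{eq:scales}
\theta_k(2,y)\ge\rho|y|,\qquad\theta_k(\tau_0,y)\le\frac{\rho|y|}{2K^2}\qquad(y\in Z,\ k\in[K]).
\end{equation}

\emph{Step 1: Choose a time scale for each node.}
John's theorem~\cite{john}, applied to the symmetric set $\conv C_k(\tau)$ in its span, gives a positive semidefinite matrix $M$ with $\theta_k(\tau,y)^2\le y^\T My\le N\theta_k(\tau,y)^2$. Fix $0<\eta\le\rho^2/(4K^3)$. Choose such matrices on a fine grid of $[0,2]$ and interpolate linearly. This gives continuous functions $M_k^\eta(\tau)\succeq0$ with $M_k^\eta(0)=0$ and
\begin{equation}\label{eq:john}
\theta_k(\tau,y)^2-\eta|y|^2\le y^\T M_k^\eta(\tau)y\le N\theta_k(\tau,y)^2+\eta|y|^2 .
\end{equation}
For $(\tau_k)\in[0,2]^K$, put
\[
M^\eta=\eta I_N+\sum_kM_k^\eta(\tau_k),\qquad\ell_k=\tr\big((M^\eta)^{-1}M_k^\eta(\tau_k)\big).
\]
By Brouwer's theorem, the map that replaces each $\tau_k$ by $\tau_k+1-\ell_k$, clipped to $[0,2]$, has a fixed point. There, no $\tau_k$ is zero, since $\tau_k=0$ gives $\ell_k=0$. Hence $\ell_k\le1$ for all $k$, with equality when $\tau_k<2$. Because $\sum_k\ell_k<N\le K$, some node has $\tau_k=2$.

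\emph{Step 2: At most $n$ nodes have a short time scale.}
Let $J=\{k:\tau_k<\tau_0\}$ and
\[
X=(M^\eta)^{-1/2}\Big(\sum_{k\in J}M_k^\eta(\tau_k)\Big)(M^\eta)^{-1/2}.
\]
Then $X\preceq I_N$ and $\tr X=|J|$. For $y\in Z$, \eqref{eq:scales} and \eqref{eq:john} give
\[
y^\T M^\eta y\ge\rho^2|y|^2,\qquad\sum_{k\in J}y^\T M_k^\eta(\tau_k)y\le\frac{\rho^2|y|^2}{2K^2}.
\]
So $x^\T Xx\le|x|^2/(2K^2)$ on the $d$-dimensional space $(M^\eta)^{1/2}Z$. It follows that $|J|\le n+d/(2K^2)<n+1$.

\emph{Step 3: Remove the regularization.}
Let $\eta\to0$ along a sequence on which $J$ is constant and the fixed points and matrices converge. Call the limits $\tau_k$ and $M_k$, and put $M=\sum_kM_k$ and $Q=M^{1/2}B_1$. Inequality \eqref{eq:john} now holds with $\eta=0$, so $Q$ contains every $C_k(\tau_k)$. Some $\tau_k$ equals $2$, and $\tau_k\ge\tau_0$ outside $J$. This proves (a) and (b).

Let $q$ be the rank of $M$, and choose $W\in\R^{N\times q}$ with $W^\T MW=I_q$. Then $W^\T$ maps the span of $Q$ isomorphically onto $\R^q$ and maps $Q$ onto the unit ball. The matrices $\widehat M_k=W^\T M_kW\succeq0$ satisfy
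\begin{equation}\label{eq:trace}
\sum_k\widehat M_k=I_q,\qquad\tr\widehat M_k\le1 .
\end{equation}
The trace bound is the limit of $\ell_k\le1$, combined with the inequality $W(W^\T M^\eta W)^{-1}W^\T\preceq(M^\eta)^{-1}$.

\emph{Step 4: Select a well-conditioned basis of chords.}
Consider any positive semidefinite tuple satisfying \eqref{eq:trace}. For $S\subset[K]$, let $\Pi$ be the orthogonal projector onto the complement of the sum of the ranges of $\widehat M_k$, $k\in S$. Then
\[
\tr\Pi=\sum_{k\notin S}\tr(\Pi\widehat M_k)\le K-|S| .
\]
By \eqref{eq:rado}, the ranges of $q$ distinct matrices supply a basis of $\R^q$. Hence
\[
\max_{|T|=q}\ \max_{|u_k|\le1}\ \big|\det(\widehat M_k^{1/2}u_k)_{k\in T}\big|>0 .
\]
This quantity is continuous on the compact set of tuples satisfying \eqref{eq:trace}. Since $q\le K$, it is at least a constant $c(K)>0$.

By \eqref{eq:john}, $\widehat M_k^{1/2}B_1\subset\sqrt N\conv(W^\T C_k(\tau_k))$. Multilinearity of the determinant then gives $T$ and chords $v_k\in C_k(\tau_k)$, $k\in T$, with $|\det(W^\T v_k)_{k\in T}|\ge c(K)K^{-K/2}$. The corresponding subpaths, translated to start at $0$, stay in $C_k(\tau_k)\subset Q$. Their sum lies in a translate of $\Sigma$. Lemma~\ref{lem:cover}, with $R=1$, proves (c).
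\end{proof}

\subsection{Completion of the Proof}
It suffices to treat small $\eps$, since otherwise we may take $A=0$.

\emph{Step 1: At least $K-n$ nodes are nearly affine.}
Take $Q$ from Lemma~\ref{lem:balance}, and apply Lemma~\ref{lem:hidden} with $\Gamma=Q/2$ and $H\times\{0\}=(Q\cap Z)/2$. Every point of $Q\cap Z$ then has norm at most $\omega_{\rho/2,L}(\eps)$.

Give $Y=\operatorname{span}Q$ the inner product whose unit ball is $Q$. The orthogonal complement of $Y\cap Z$ in $Y$ meets $Z$ only at $0$, so it lies in $\{(Aw,w):w\in\R^n\}$ for some $A$. For $(x,w)\in Q$, the orthogonal projection onto $Y\cap Z$ is $(x-Aw,0)$, and it belongs to $Q\cap Z$. Put $\xi_k=(\phi_k-A\enc_k)/K$. By property (b), at least $K-n$ nodes satisfy
\begin{equation}\label{eq:delta}
\diam\xi_k(\I)\le\delta:=\lceil2/\tau_0\rceil\,\omega_{\rho/2,L}(\eps).
\end{equation}
This gives \eqref{eq:stable} for those nodes.

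\emph{Step 2: If $n=d$, all nodes are nearly affine.}
Since $K-n\ge d$, we can choose a set $T$ of $d$ nodes satisfying \eqref{eq:delta}. By (A1), there are subintervals, depending only on $T$ and the preprocessing, over which the chords of $\phi_l/K$, $l\in T$, form a basis. For small $\eps$, the corresponding chords of $A\enc_l/K$ have at least half that determinant in absolute value. Thus $A$ is invertible. Replacing each $\enc_k$ by $A\enc_k$ preserves the accuracy, so we may assume $A=I_d$.

Fix $k\notin T$ and a closed interval $I'\subset\I$ with $\diam\xi_k(I')\le1$. Translate the chosen subpaths and $\gamma_k|_{I'}$ to start at $0$, and write them as $\gamma_l=(e_l+\xi_l,e_l)$. These paths are bounded independently of the encoders, and $|\xi_l|\le\delta$ for $l\in T$. By Lemma~\ref{lem:cover}, for $p\in B_1$ and $t\in I'$ we can solve
\[
p-e_k(t)=\sum_{l\in T}e_l(s_l)+\lambda,
\]
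where $\lambda$ takes at most $L'$ values and $L'$ does not depend on the encoders. Then
\[
(p+\xi_k(t),p)=\gamma_k(t)+\sum_{l\in T}\gamma_l(s_l)+(\lambda,\lambda)-\Big(\sum_{l\in T}\xi_l(s_l),0\Big).
\]
Apply Lemma~\ref{lem:hidden} with $\Gamma=\{(p,p):p\in B_1\}$, $H=\xi_k(I')$, and accuracy $\eps+d\delta$. It gives
\[
\diam\xi_k(I')\le\omega_{1,L'}(\eps+d\delta),
\]
which is less than $1$ for small $\eps$. The continuous function $t\mapsto\diam\xi_k([-1,t])$ therefore never reaches $1$, and the bound holds with $I'=\I$. If $\Psi\in C^1(\intr\M)$, this bound and $\delta$ are both $O(\eps)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
\emph{Step 1: Achievability.}
This step follows~\cite{raz}. Extend $\Psi$ to a compactly supported $C^1$ function. For $U\in\mathcal U_P$, use \eqref{eq:affine} and decode by $\Psi(U^{-1}(y-\sum_kc_k)/K)$. Uniformly in $\bs$, the error is $\nabla\Psi(m)^\T U^{-1}z/K+o(|z|)$ as $z\to0$, and it is $O(|z|)$ for all $z$. Dominated convergence gives $\limsup R^\star(\sigma)/\sigma^2\le\mathcal J(U)$. The set $\mathcal U_P$ contains small multiples of the identity, so $\kappa:=\liminf R^\star(\sigma)/\sigma^2$ is finite. It remains to find $U\in\mathcal U_P$ with $\mathcal J(U)\le\kappa$.

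\emph{Step 2: Near-optimal encoders converge to affine ones.}
Choose $\sigma_j\to0$ and encoder--decoder pairs with worst-case risks $R_j$ such that $R_j/\sigma_j^2\to\kappa$. Clip the decoders $\dec_j$ to the range of $f$, and put $g_j(y)=\mathbb E\,\dec_j(y+z)$. This function is smooth, and $\nabla g_j(y)=2\sigma_j^{-2}\mathbb E[(\dec_j(y+z)-a)z]$ for every constant $a$. Take $y=r_j(\bs)$ and $a=f(\bs)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:smooth}
|g_j(r_j(\bs))-f(\bs)|\le\sqrt{R_j},\qquad|\nabla g_j(r_j(\bs))|\le\sqrt{2R_j}/\sigma_j .
\end{equation}
The encoders thus have accuracy $\sqrt{R_j}\to0$. By Theorem~\ref{thm:stable}, for large $j$ they have the form $\enc_{k,j}=c_{k,j}+U_j\phi_{k,j}$, where the continuous maps $\phi_{k,j}$ converge uniformly to $\phi_k$. The matrix $U_j$ sends each chord of $\phi_{1,j}$ into $B_{2\sqrt P}$. By (A1), the $U_j$ are bounded, and so are the offsets. Along a subsequence, $U_j\to U$ and $c_{k,j}\to c_k$, with $|c_k+U\phi_k|^2\le P$.

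\emph{Step 3: A gradient bound at regular points.}
Let $x_0=m(\bs_0)$, where $\bs_0\in(-1,1)^K$ and the Jacobian of $m$ at $\bs_0$ has rank $d$. Then $m$ has a continuous right inverse on a ball $x_0+B_{2\beta}$. The maps $m_j(\bs)=K^{-1}\sum_k\phi_{k,j}(s_k)$ converge uniformly to $m$. By Brouwer's theorem, their ranges contain $x_0+B_\beta$ for large $j$.

Put $F_j(x)=g_j(KU_jx+\sum_kc_{k,j})$. On $x_0+B_\beta$, \eqref{eq:smooth} shows that $F_j\to\Psi$ uniformly and that $|h^\T\nabla F_j|\le K|U_jh|\sqrt{2R_j}/\sigma_j$. Integrating along segments and passing to the limit yields
\begin{equation}\label{eq:gradient}
|h^\T\nabla\Psi(x_0)|\le K\sqrt{2\kappa}\,|Uh|\qquad(h\in\R^d).
\end{equation}

\emph{Step 4: The points $x_0$ are dense in $\M$.}
Otherwise, some open ball $O\subset\M$ contains none of them. Write $m^{-1}(O)$ as a countable union of products of nondegenerate closed intervals. In the interior of such a product, no $d$ distinct nodes have independent tangent vectors $\phi_k'$. Applying \eqref{eq:rado} to the sets of tangent vectors gives $S$ whose tangents span a space $V$ with $\dim V+K-|S|<d$. The image of the product lies in the sum of a translate of $V$ and $K-|S|$ arcs, each $C^1$ away from its endpoints. This sum has Lebesgue measure zero. Hence $O$ has measure zero, a contradiction.

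By continuity, \eqref{eq:gradient} holds throughout $\M$. If $Uh=0$ with $h\ne0$, then $\Psi$ is cylindrical on $\intr\M$, contrary to (A2). Thus $U\in\mathcal U_P$. Taking $h=(U^\T U)^{-1}\nabla\Psi(x_0)$ in \eqref{eq:gradient} gives $\mathcal J(U)\le\kappa$. Together with Step~1, this proves the limit and shows that the minimum is attained. \hfill$\square$

\end{document}
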